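\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\num}{\operatorname{num}}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}

\title{The algebra generated by a Weyl group\\ and its Demazure operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the ring generated by a finite Weyl group and its Demazure operators, a problem left open by Hivert and Thi\'ery. It consists of the operators that are linear over the invariants and preserve every weight polytope. We find a basis, and the simple modules, projective modules and Cartan matrix over every field. For the symmetric group, the dimension counts pairs made of a permutation and a forest in its inversion graph. We also answer a question of Lapointe on the dual of the Steinberg basis.
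\end{abstract}

\section{Introduction and Background}

Demazure operators were introduced in \cite{D} to compute characters of reductive groups. They are idempotent and satisfy the braid relations. The group ring of the weight lattice therefore carries two actions, one of the Weyl group $W$ and one of its $0$-Hecke algebra, and one can ask what the two generate together.

Hivert and Thi\'ery \cite{HT} answered the corresponding question for the two actions on the regular representation. They called the result the Hecke group algebra, and found its bases, projective modules and Cartan matrix. The actions on polynomials generate a larger algebra $\cA$, which has the Hecke group algebra as a quotient. They proposed its study and left it open; see the account in \cite[Section 1]{L}. As recorded there, for the symmetric groups $\cA$ is finite dimensional and not semisimple, of dimension $3$, $20$ and $254$ for $S_2$, $S_3$ and $S_4$. We know of no earlier formula for its dimension or description of its modules.

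The closest work is that of Lapointe \cite{L}. For symmetric groups he builds orthogonal idempotents out of Demazure operators and monomials, using the acyclicity of a graph on permutations. He announces a proof, joint with Concha, Fishel and Vinet, that these idempotents lie in $\cA$. He also asks whether the graph is acyclic in the other types.

In this article we determine $\cA$ for every Weyl group, over the integers. We show that it coincides with three rings defined without generators: by weight polytopes, by matrices of invariants, and by bounds on coefficients. The matrices give the representation theory, and the bounds give a basis indexed by lattice points of zonotopes. For $S_m$ we obtain
\[
\dim\cA=\sum_{w\in S_m}\#\{\text{forests in the inversion graph of }w\},
\]
which is $1,3,20,254,5494$ for $m=1,\dots,5$.

Section \ref{sec:defs} defines the four rings. Section \ref{sec:compare} compares them and constructs the basis. Section \ref{sec:main} proves that they are equal (Theorem \ref{thm:main}). Section \ref{sec:apps} derives the representation theory and answers Lapointe's question.

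\subsection{Weights and polytopes}

Fix an irreducible reduced crystallographic root system $\Phi$ spanning a Euclidean space $V$. (For a reducible system, $\cA$ is the tensor product of the rings of the components.) Let $\alpha_i$, $s_i$ and $\omega_i$, for $i\in I$, be the simple roots, simple reflections and fundamental weights. Let $P$ and $Q$ be the weight and root lattices, $P^+$ the set of dominant weights, and $Q^+$ the monoid generated by the $\alpha_i$. For $D\subseteq I$ put $\omega_D=\sum_{i\in D}\omega_i$, and put $\rho=\omega_I$. The subgroup generated by the $s_i$ with $i\in D$ is $W_D$. For $w\in W$ let
\[
D(w)=\{i: w\alpha_i<0\},\qquad \lambda_w=\omega_{D(w)},\qquad N(w)=\{\beta>0: w^{-1}\beta<0\}.
\]

We write $\mu\le\eta$ if $\eta-\mu\in Q^+$, and $\mu^+$ for the dominant weight in $W\mu$. Recall that $\mu\le\mu^+$. For any $\eta\in P$, dominant or not, set
\[
\Pi(\eta)=\{\mu\in P:\mu^+\le\eta\}=\{\mu\in P: w\mu\le\eta\text{ for all }w\in W\}.
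\]
If $\eta$ is dominant, $\Pi(\eta)$ is the set of weights of the irreducible representation of highest weight $\eta$. It is also the set of points of $\eta+Q$ in the convex hull of $W\eta$.

Let $R=\Z[P]$, with basis $e^\mu$, and let $\Lambda=R^W$. Let $R_\eta$ be the span of the $e^\mu$ with $\mu\in\Pi(\eta)$, and let $\Lambda_\eta=\Lambda\cap R_\eta$. The second description of $\Pi(\eta)$ gives
\begin{equation}\label{eq:mult}
R_\eta R_\zeta\subseteq R_{\eta+\zeta}.
\end{equation}
The Weyl characters $\chi_\mu$ with $\mu\in P^+$ and $\mu\le\eta$ form a basis of $\Lambda_\eta$. By unitriangularity, so do the products $b_\mu=\prod_i\chi_{\omega_i}^{\pair{\mu}{\alpha_i}}$ for the same $\mu$. We denote the number of these $\mu$ by $n(\eta)$.

Let $\hgt$ be the linear form with $\hgt\alpha_i=1$ for all $i$. It is positive on nonzero dominant weights. Hence
\begin{equation}\label{eq:height}
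\Lambda_0=\Z,\qquad \Lambda_\eta=0\quad\text{if }\eta\ne0\text{ and }\hgt\eta\le0.
\end{equation}

\subsection{Demazure operators}

Let $K$ be the fraction field of $R$. An operator of the form $\sum_{w\in W} a_ww$ with $a_w\in K$ determines its \emph{coefficients} $a_w$, because distinct field automorphisms are linearly independent. We write $T(f)$ for the value of $T$ at $f$. In a product of operators, an element of $K$ stands for multiplication by that element.

For a root $\alpha$, the Demazure operator $\pi_\alpha$ and its companion $\bar\pi_\alpha=\pi_\alpha-s_\alpha$ are
\begin{equation}\label{eq:pi}
\pi_\alpha=\frac1{1-e^{-\alpha}}+\frac1{1-e^{\alpha}}\,s_\alpha,\qquad
\bar\pi_\alpha=\frac1{1-e^{-\alpha}}+\frac{e^\alpha}{1-e^{\alpha}}\,s_\alpha .
\end{equation}
They are $\Lambda$-linear and preserve $R$. If $k=\pair{\mu}{\alpha}$, then
\begin{equation}\label{eq:string}
\pi_\alpha(e^\mu)=
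\begin{cases}
e^\mu+e^{\mu-\alpha}+\dots+e^{\mu-k\alpha}&\text{if }k\ge0,\\
0&\text{if }k=-1,\\
-e^{\mu+\alpha}-\dots-e^{\mu+(-k-1)\alpha}&\text{if }k\le-2.
\end{cases}
\end{equation}
We abbreviate $\pi_{\alpha_i}$ and $\bar\pi_{\alpha_i}$ to $\pi_i$ and $\bar\pi_i$. Define
\[
\partial(f)=\frac{\sum_w(-1)^{\ell(w)}w(f)}{\sum_w(-1)^{\ell(w)}e^{w\rho}}\qquad(f\in K).
\]
By Weyl's formula, $\partial(e^\mu)=(-1)^{\ell(w)}\chi_\nu$ if $\mu=w(\nu+\rho)$ with $\nu\in P^+$, and $\partial(e^\mu)=0$ if $\mu$ is singular. In particular
\begin{equation}\label{eq:partial}
\partial(R_\eta)\subseteq\Lambda_{\eta-\rho}.
\end{equation}

\begin{thm}[Demazure \cite{D}]\label{thm:dem}
The product $\pi_w=\pi_{i_1}\cdots\pi_{i_\ell}$ is the same for all reduced words $w=s_{i_1}\cdots s_{i_\ell}$. For the longest element, $\pi_{w_0}=\partial\, e^\rho$.
\end{thm}

\begin{lemma}\label{lem:rules}
Let $i\in I$, $f,g\in R$ and $\lambda\in P$.
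\begin{enumerate}
\item $\partial(s_i(f)g)=-\partial(f\,s_i(g))$ and $\partial(\pi_i(f)g)=\partial(f\,\bar\pi_i(g))$.
\item $e^\lambda\pi_ie^{-\lambda}$ equals $\pi_i$ if $\pair{\lambda}{\alpha_i}=0$, and $\bar\pi_i$ if $\pair{\lambda}{\alpha_i}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts follow from \eqref{eq:pi}. For the first, use $\partial s_i=-\partial$ and $-1/(1-e^{-\alpha})=e^\alpha/(1-e^\alpha)$. For the second, use $e^\lambda s_ie^{-\lambda}=e^{\pair{\lambda}{\alpha_i}\alpha_i}s_i$.
\end{proof}

\begin{eg}
For $W=S_m$ we have $R=\Z[x_1,\dots,x_m]/(x_1\cdots x_m-1)$ and
\[
\pi_i=\frac1{x_i-x_{i+1}}\,(x_i-x_{i+1}s_i).
\]
The coefficients depend only on the ratios $x_i/x_j$. So the $s_i$ and $\pi_i$ generate the same ring whether they act on $R$ or on $\Z[x_1,\dots,x_m]$. We follow the case $m=3$ through the article.
\end{eg}

\section{Four descriptions of the algebra}\label{sec:defs}

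\subsection{Def.\ 1: Words in the generators}

\begin{defn}
$\cA$ is the ring of operators on $R$ generated by the $s_i$ and the $\pi_i$.
\end{defn}

Since $w\pi_\alpha w^{-1}=\pi_{w\alpha}$, this ring contains $\pi_\alpha$ and $\bar\pi_\alpha$ for every root $\alpha$.

Fix a reduced word $s_{i_1}\cdots s_{i_\ell}$ for each $w\in W$. The roots $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ are the elements of $N(w)$. For $A\subseteq N(w)$, let $\pi_{w,A}\in\cA$ be obtained from $\pi_{i_1}\cdots\pi_{i_\ell}$ by changing $\pi_{i_k}$ to $\bar\pi_{i_k}$ whenever $\beta_k\in A$. Put
\[
\Sigma A=\sum_{\beta\in A}\beta,\qquad d_w=\prod_{\beta\in N(w)}(1-e^\beta).
\]
Expanding the product with \eqref{eq:pi} gives
\begin{equation}\label{eq:lead}
\pi_{w,A}=\frac{e^{\Sigma A}}{d_w}\,w+(\text{terms in elements of $W$ shorter than }w).
\end{equation}

\subsection{Def.\ 2: Weight polytopes}

\begin{defn}
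$\cF$ is the ring of $\Lambda$-linear operators $T$ on $R$ such that $T(e^\mu)\in R_{\mu^+}$ for all $\mu\in P$. Equivalently, $T(R_\eta)\subseteq R_\eta$ for all $\eta\in P$.
\end{defn}

\begin{eg}
For $S_3$, the group $R_\rho$ is spanned by the six permutations of $x_1^2x_2$ and by $x_1x_2x_3=1$. With $\theta=\alpha_1+\alpha_2$, the operator $\pi_\theta-1-s_\theta$ sends $x_1^2x_2$ to $1$. No element of $\cF$ sends $1$ to $x_1^2x_2$.
\end{eg}

\subsection{Def.\ 3: Matrices of invariants}

For $w\in W$ put
\[
X_w=e^{w\lambda_w},\qquad Y_w=e^{w(\rho-\lambda_w)}.
\]
Steinberg \cite{St} proved that the $X_w$ form a basis of $R$ over $\Lambda$; this will be reproved in Proposition \ref{prop:filtered}. Let $E_{uv}$ be the $\Lambda$-linear operator that sends $X_v$ to $X_u$ and kills the other basis elements.

\begin{defn}
$\cM=\bigoplus_{u,v\in W}\Lambda_{\lambda_v-\lambda_u}E_{uv}$. It is a ring by \eqref{eq:mult}.
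\end{defn}

\begin{eg}\label{eg:matrix}
For $S_3$, the descent classes are
\[
\{123\},\qquad\{213,312\},\qquad\{132,231\},\qquad\{321\},
\]
and the Steinberg basis, in this order, is $1$, $x_2$, $x_3$, $x_1x_3$, $x_2x_3$, $x_2x_3^2$. Thus $\cM$ consists of the block matrices, with blocks of sizes $1,2,2,1$, whose entries lie in
\[
\begin{pmatrix}
\Z&\Z\chi_{\omega_1}&\Z\chi_{\omega_2}&\Z\chi_\rho\oplus\Z\\
0&\Z&0&\Z\chi_{\omega_2}\\
0&0&\Z&\Z\chi_{\omega_1}\\
0&0&0&\Z
\end{pmatrix}.
\]
Its rank is $10+8+2=20$.
\end{eg}

\subsection{Def.\ 4: Bounded coefficients}

Let $\cN=\bigoplus_w\Z[Q]\,\pi_w$, as in the work of Kostant and Kumar \cite{KK}. The sum is direct by \eqref{eq:lead}. We have $\pi_i^2=\pi_i$ and
\[
\pi_if=s_i(f)\,\pi_i+\frac{f-s_i(f)}{1-e^{-\alpha_i}},\qquad s_i=e^{\alpha_i}+(1-e^{\alpha_i})\pi_i .
\]
So $\cN$ is a ring that contains $\cA$.

For $\xi\in V$ and $f\in R$, let $\deg_\xi f$ be the maximum of $(\xi,\mu)$ over the $e^\mu$ that occur in $f$, with $\deg_\xi0=-\infty$. This extends to $K$, where
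\[
\deg_\xi(fg)=\deg_\xi f+\deg_\xi g,\qquad \deg_\xi(f+g)\le\max(\deg_\xi f,\deg_\xi g).
\]
An operator $\sum a_ww$ is \emph{bounded on} a set $C\subseteq V$ if $\deg_\xi a_w\le0$ for all $w\in W$ and all $\xi\in C$.

\begin{defn}
$\cG$ is the set of elements of $\cN$ that are bounded on $V$.
\end{defn}

The Newton polytope of $d_w$ is the zonotope
\[
Z_w=\Big\{\sum_{\beta\in N(w)}t_\beta\beta: 0\le t_\beta\le1\Big\}.
\]
Its support function is $h_w(\xi)=\deg_\xi d_w=\sum_{\beta\in N(w)}\max(0,(\xi,\beta))$.

\begin{eg}
For $S_3$, the $Z_w$ are a point, two segments, two parallelograms and a hexagon. They contain $1+2+2+4+4+7=20$ points of $Q$, which agrees with Example \ref{eg:matrix}.
\end{eg}

\section{Comparison of the descriptions}\label{sec:compare}

\subsection{Equality of def.\ 2 and def.\ 3}

We first invert the matrix $M_{uv}=\partial(Y_uX_v)$. The principle used below is that of Garsia and Stanton \cite{GS}: a sum of two weights reaches the largest possible orbit only if both lie in one chamber. A related triangularity, for characters of modules over a Borel subgroup, appears in \cite{SK}.

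\begin{prop}\label{prop:triangular}
We have $M_{uv}\in\Lambda_{\lambda_v-\lambda_u}$ and $M_{uu}=(-1)^{\ell(u)}$. If $u\ne v$ and $M_{uv}\ne0$, then either $\hgt\lambda_u<\hgt\lambda_v$, or $\lambda_u=\lambda_v$ and $\ell(u)>\ell(v)$.
\end{prop}

\begin{proof}
The first claim follows from \eqref{eq:mult} and \eqref{eq:partial}, and the second from $Y_uX_u=e^{u\rho}$.

Suppose that $M_{uv}\ne0$ and $\hgt\lambda_u\ge\hgt\lambda_v$. By \eqref{eq:height}, $u$ and $v$ have the same descent set $D$, and $M_{uv}$ is a nonzero integer. By Weyl's formula, $Y_uX_v=e^{z\rho}$ for some $z\in W$. That is,
\[
z^{-1}u(\rho-\omega_D)+z^{-1}v\,\omega_D=\rho .
\]
The two terms on the left are at most $\rho-\omega_D$ and $\omega_D$ respectively, so they equal these bounds. The stabilizers of $\rho-\omega_D$ and $\omega_D$ are $W_D$ and $W_{I\setminus D}$. Hence $z\in uW_D\cap vW_{I\setminus D}$.

Since $D(u)=D(v)=D$, the element $u$ is the unique longest element of $uW_D$, and $v$ is the unique shortest element of $vW_{I\setminus D}$. So $\ell(u)\ge\ell(z)\ge\ell(v)$, with equality throughout only if $u=z=v$.
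\end{proof}

Write $u\to v$ if $u\ne v$ and $M_{uv}\ne0$. By Proposition \ref{prop:triangular}, this directed graph has no cycles. As in \cite{L} for type $A$, we may therefore form the finite sum
\begin{equation}\label{eq:dual}
X_u^*=\sum_{u=u_0\to\dots\to u_k}(-1)^{k+\ell(u_0)+\dots+\ell(u_k)}\,M_{u_0u_1}\cdots M_{u_{k-1}u_k}\,Y_{u_k},
\end{equation}
taken over all paths starting at $u$, including the path with $k=0$.

\begin{prop}\label{prop:filtered}
We have $\partial(X_u^*X_v)=\delta_{uv}$ and $X_u^*\in R_{\rho-\lambda_u}$. The $X_u$ form a basis of $R$ over $\Lambda$, and for every $\eta\in P$
\begin{equation}\label{eq:filtered}
R_\eta=\bigoplus_{u\in W}\Lambda_{\eta-\lambda_u}X_u .
\end{equation}
\end{prop}

\begin{proof}
Write $M=\varepsilon+M'$, where $\varepsilon$ is the diagonal part. Then $\varepsilon^2=1$ and $\varepsilon M'$ is nilpotent, so $M^{-1}=\sum_k(-\varepsilon M')^k\varepsilon$. Thus \eqref{eq:dual} says that $X_u^*=\sum_t(M^{-1})_{ut}Y_t$, which gives $\partial(X_u^*X_v)=\delta_{uv}$. By \eqref{eq:mult}, each term of \eqref{eq:dual} lies in $\Lambda_{\lambda_{u_k}-\lambda_u}R_{\rho-\lambda_{u_k}}\subseteq R_{\rho-\lambda_u}$.

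The map $\partial$ is $K^W$-linear, so the $X_u$ are linearly independent over $K^W$. As $[K:K^W]=|W|$, they form a basis of $K$ over $K^W$, and
\[
f=\sum_u\partial(X_u^*f)\,X_u\qquad\text{for all }f\in K.
\]
If $f\in R$, the coefficients lie in $\Lambda$. If $f\in R_\eta$, the coefficient of $X_u$ lies in $\Lambda_{\eta-\lambda_u}$ by \eqref{eq:mult} and \eqref{eq:partial}. The reverse inclusion in \eqref{eq:filtered} follows from \eqref{eq:mult}.
\end{proof}

In particular,
\begin{equation}\label{eq:units}
E_{uv}(f)=X_u\,\partial(X_v^*f).
\end{equation}

\begin{thm}\label{thm:FM}
$\cF=\cM$.
\end{thm}

\begin{proof}
If $T\in\cF$, then $T(X_v)\in R_{\lambda_v}$, so $T\in\cM$ by \eqref{eq:filtered}. Conversely, $\cM$ preserves the right side of \eqref{eq:filtered} by \eqref{eq:mult}.
\end{proof}

\subsection{From def.\ 1 to def.\ 4 to def.\ 2}

\begin{prop}\label{prop:inclusions}
$\cA\subseteq\cG\subseteq\cF$.
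\end{prop}

\begin{proof}
The elements $a\in K$ with $\deg_\xi a\le0$ for all $\xi\in V$ form a $W$-stable subring. Hence $\cG$ is a ring. It contains the $s_i$ and, by \eqref{eq:pi}, the $\pi_i$.

Now let $T\in\cG$ and $\mu\in P$. Like every element of $\cN$, the operator $T$ is $\Lambda$-linear and sends $e^\mu$ to an element of $R$ supported on $\mu+Q$. Boundedness gives $\deg_\xi T(e^\mu)\le\max_w(\xi,w\mu)$ for all $\xi$. So the support of $T(e^\mu)$ lies in the convex hull of $W\mu$, and $T(e^\mu)\in R_{\mu^+}$.
\end{proof}

\subsection{A basis for def.\ 4}

List $W$ as $w_1,w_2,\dots$ in order of weakly increasing length, and let $\cN_j=\bigoplus_{i\le j}\Z[Q]\pi_{w_i}$. By \eqref{eq:lead}, $\cN_j$ consists of the elements of $\cN$ in which $w_{j+1},w_{j+2},\dots$ have coefficient zero.

Let $w=w_j$. For $T\in\cN_j$, the coefficient of $w$ has the form $\num(T)/d_w$ with $\num(T)\in\Z[Q]$, and $\num(T)=0$ exactly when $T\in\cN_{j-1}$. For example, $\num(\pi_{w,A})=e^{\Sigma A}$. If $T$ is bounded on $C$, then
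\begin{equation}\label{eq:num}
\deg_\xi\num(T)\le h_w(\xi)\qquad\text{for }\xi\in C.
\end{equation}

For a closed Weyl chamber $C$, let $A_C$ be the set of $\beta\in N(w)$ that are nonnegative on $C$, and let $\nu_C=\Sigma A_C$. Then $h_w(\xi)=(\xi,\nu_C)$ on $C$. For $f\in\Z[Q]$ put
\[
U_C(f)=f\,e^{-\nu_C}\,\pi_{w,A_C}\in\cN_j .
\]
We have $\num(U_C(f))=f$. If $\deg_\xi f\le h_w(\xi)$ on $C$, then $U_C(f)$ is bounded on $C$, because $\pi_{w,A_C}\in\cG$.

The next lemma glues these operators. Its proof adapts the convexity argument for the vanishing of the cohomology of nef line bundles on toric varieties \cite[Section 3.5]{F}.

\begin{lemma}\label{lem:glue}
Suppose that $T_C\in\cN_j$ is given for each closed chamber $C$, and that $T_C-T_{C'}$ is bounded on $C\cap C'$ for all $C,C'$. Then there is $T\in\cN_j$ such that $T-T_C$ is bounded on $C$ for every $C$.
\end{lemma}

\begin{proof}
We use induction on $j$, starting from $\cN_0=0$. Let $w=w_j$ and $f_C=\num(T_C)$. For $\mu\in Q$, the set
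\[
B_\mu=\{\xi\in V:(\xi,\mu)>h_w(\xi)\}
\]
is convex, because $h_w$ is a convex function. If $C\cap C'$ meets $B_\mu$, then $e^\mu$ has the same coefficient in $f_C$ and in $f_{C'}$, by \eqref{eq:num}. The connected set $B_\mu$ is covered by the finitely many relatively closed sets $B_\mu\cap C$. Therefore $e^\mu$ has one and the same coefficient $c_\mu$ in all the $f_C$ for which $C$ meets $B_\mu$. Set $c_\mu=0$ if $B_\mu$ is empty, and let $f=\sum_\mu c_\mu e^\mu$. This is a finite sum.

If $e^\mu$ occurs in $f_C-f$, then $C$ misses $B_\mu$. So $U_C(f_C-f)$ is bounded on $C$. The operators
\[
T_C'=T_C-f\pi_w-U_C(f_C-f)
\]
lie in $\cN_{j-1}$ and satisfy the hypothesis of the lemma. Let $T'\in\cN_{j-1}$ be given by induction, and take $T=T'+f\pi_w$. Then $T-T_C=(T'-T'_C)-U_C(f_C-f)$ is bounded on $C$.
\end{proof}

\begin{thm}\label{thm:basis}
For each $w=w_j$ and each $\nu\in Z_w\cap Q$, there is $T_{w,\nu}\in\cG\cap\cN_j$ with $\num(T_{w,\nu})=e^\nu$. Any such family is a basis of $\cG$ over $\Z$.
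\end{thm}

\begin{proof}
Since $\nu\in Z_w$, the operator $U_C(e^\nu)$ is bounded on $C$ for each $C$. So the operators $T_C=U_C(e^\nu)-e^\nu\pi_w\in\cN_{j-1}$ satisfy the hypothesis of Lemma \ref{lem:glue}. Take the resulting $T\in\cN_{j-1}$ and set $T_{w,\nu}=e^\nu\pi_w+T$. For every $C$, this operator equals $U_C(e^\nu)+(T-T_C)$, so it is bounded on $C$. Hence it lies in $\cG$.

Conversely, by \eqref{eq:num}, the map $\num$ sends $\cG\cap\cN_j$ into the span of the $e^\nu$ with $\nu\in Z_w\cap Q$. Its kernel is $\cG\cap\cN_{j-1}$. The second claim follows by induction on $j$.
\end{proof}

\begin{remark}\label{rem:G2}
If $\nu=\Sigma A$, we can take $T_{w,\nu}=\pi_{w,A}$. These words do not always suffice. In type $G_2$, with $\alpha$ the short and $\beta$ the long simple root, $w=s_\beta s_\alpha s_\beta$ has $N(w)=\{\beta,\alpha+\beta,3\alpha+2\beta\}$. The center $2\alpha+2\beta$ of $Z_w$ is not a subset sum. The equality $\cA=\cG$ therefore needs a separate argument.
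\end{remark}

\section{Proof of the Main Theorem}\label{sec:main}

It remains to write the elements of $\cM$ in terms of the generators. We first show that $R_{\omega_D}$ is a cyclic $\cA$-module. The same statement for an arbitrary dominant weight is false, since $\cA$ has finite rank.

\begin{lemma}\label{lem:quasi}
Let $\eta\in P^+$ and $\lambda\le\eta$. If $\pair{\lambda}{\beta}\ge-1$ for every positive root $\beta$, then $\lambda\in\Pi(\eta)$.
\end{lemma}

\begin{proof}
We use induction on $\hgt(\eta-\lambda)$. There is nothing to prove if $\lambda$ is dominant. Otherwise $\pair{\lambda}{\alpha_j}=-1$ for some $j$. Then $\pair{\eta-\lambda}{\alpha_j}>0$, so $\alpha_j$ occurs in $\eta-\lambda$, and $s_j\lambda=\lambda+\alpha_j\le\eta$. The weight $s_j\lambda$ satisfies the hypothesis, because $s_j$ permutes the positive roots other than $\alpha_j$. So $s_j\lambda\in\Pi(\eta)$, and hence $\lambda\in\Pi(\eta)$.
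\end{proof}

In the next proof we move up from a weight by a dominant root of a subdiagram, as in Stembridge's study of the dominance order \cite{Stem}.

\begin{prop}\label{prop:cyclic}
For every $D\subseteq I$ we have $\cA(e^{\omega_D})=R_{\omega_D}$.
\end{prop}

\begin{proof}
Let $S=\cA(e^{\omega_D})$. By Proposition \ref{prop:inclusions}, $S\subseteq R_{\omega_D}$. Suppose that the inclusion is strict, and choose $\mu\in\Pi(\omega_D)$ of maximal norm with $e^\mu\notin S$. As $S$ is $W$-stable, we may assume that $\mu$ is dominant. Write
\[
c=\omega_D-\mu=\sum_j c_j\alpha_j\in Q^+\setminus\{0\}.
\]
Since $(c,c)>0$, there is $i$ with $c_i>0$ and $\pair{c}{\alpha_i}\ge1$. But $\pair{\omega_D}{\alpha_i}\le1$ and $\mu$ is dominant. So $i\in D$ and $\pair{\mu}{\alpha_i}=0$.

Let $J$ be the connected component containing $i$ of the subdiagram $\{j:\pair{\mu}{\alpha_j}=0\}$. Let $\Phi_J$ be the corresponding root system, and let $c_J=\sum_{j\in J}c_j\alpha_j$. For $j\in J$ we have
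\[
\pair{c_J}{\alpha_j}\ge\pair{c}{\alpha_j}=\pair{\omega_D}{\alpha_j}\ge0.
\]
Thus $c_J$ is a nonzero dominant element of the root lattice of $\Phi_J$. The irreducible representation for $\Phi_J$ of highest weight $c_J$ has a nonzero vector of weight $0$. This is not a highest weight vector, so some simple root is also a weight. Its dominant conjugate $\gamma\in\Phi_J$ satisfies $\gamma\le c_J$. Put $\lambda=\mu+\gamma$. Then
\[
\lambda\le\omega_D,\qquad (\mu,\gamma)=0,\qquad \pair{\lambda}{\gamma}=2,\qquad |\lambda|>|\mu| .
\]

We check the hypothesis of Lemma \ref{lem:quasi} for $\lambda$. Let $\beta$ be a positive root. If $\pair{\mu}{\beta}=0$, then $\beta$ lies in $\Phi_J$ or is orthogonal to $\Phi_J$, and in both cases $\pair{\lambda}{\beta}=\pair{\gamma}{\beta}\ge0$. If $\pair{\mu}{\beta}\ge1$, then $\pair{\lambda}{\beta}\ge-1$ unless
\begin{equation}\label{eq:exception}
\pair{\mu}{\beta}=1\qquad\text{and}\qquad\pair{\gamma}{\beta}=-3 .
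\end{equation}

Suppose that no positive root satisfies \eqref{eq:exception}. Then $\lambda\in\Pi(\omega_D)$ by Lemma \ref{lem:quasi}, so $e^\lambda\in S$ by the choice of $\mu$. By \eqref{eq:string},
\[
e^\mu=(\pi_\gamma-1-s_\gamma)(e^\lambda)\in S,
\]
a contradiction.

Suppose instead that \eqref{eq:exception} holds for some $\beta$. Then $\Phi$ has type $G_2$, the root $\gamma$ is long, and $\mu\ne0$. Number the simple roots so that $\alpha_1$ is short. It follows that $J=\{2\}$ and $\mu=\omega_1=2\alpha_1+\alpha_2$. Since $2=i\in D$, the long roots belong to $\Pi(\omega_D)$. They are longer than $\mu$, so $e^{3\alpha_1+\alpha_2}\in S$. By \eqref{eq:string},
\[
(\pi_1-1-s_1)(e^{3\alpha_1+\alpha_2})=e^{\mu}+e^{\alpha_1+\alpha_2},\qquad
\pi_2s_2(e^\mu+e^{\alpha_1+\alpha_2})=\pi_2(e^\mu+e^{\alpha_1})=e^\mu .
\]
Again $e^\mu\in S$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:rankone}
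Let $D\subseteq I$, $g\in R_{\omega_D}$ and $h\in R_{\rho-\omega_D}$. Then the operator $f\mapsto g\,\partial(hf)$ lies in $\cA$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rules}(2), $e^{\omega_D}\pi_ie^{-\omega_D}\in\cA$ for every $i$. Multiplying along a reduced word for $w_0$ and using Theorem \ref{thm:dem}, we get
\[
\Psi=e^{\omega_D}\,\pi_{w_0}\,e^{-\omega_D}=e^{\omega_D}\,\partial\,e^{\rho-\omega_D}\in\cA .
\]
Apply Proposition \ref{prop:cyclic} to $D$ and to $I\setminus D$. It gives $T,U\in\cA$ with $g=T(e^{\omega_D})$ and $h=U(e^{\rho-\omega_D})$. By Lemma \ref{lem:rules}(1), there is $U'\in\cA$ such that $\partial(hf)=\partial(e^{\rho-\omega_D}U'(f))$ for all $f\in R$. Since $T$ is $\Lambda$-linear,
\[
T\Psi U'(f)=T\big(e^{\omega_D}\,\partial(hf)\big)=g\,\partial(hf).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
We have $\cA=\cF=\cM=\cG$. This ring is a free abelian group of rank
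\[
\sum_{w\in W}|\Pi(\lambda_w)|=\sum_{w\in W}|Z_w\cap Q| .
\]
The $b_\mu E_{uv}$ with $\mu\in P^+$ and $\mu\le\lambda_v-\lambda_u$ form a basis, and so do the $T_{w,\nu}$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:inclusions} and Theorem \ref{thm:FM}, $\cA\subseteq\cG\subseteq\cF=\cM$. Let $c\in\Lambda_{\lambda_v-\lambda_u}$. By \eqref{eq:units}, $cE_{uv}$ is the operator $f\mapsto g\,\partial(hf)$ with $g=cX_u$ and $h=X_v^*$. Here $g\in R_{\lambda_v}$ by \eqref{eq:mult}, and $h\in R_{\rho-\lambda_v}$ by Proposition \ref{prop:filtered}. So $cE_{uv}\in\cA$ by Lemma \ref{lem:rankone}, and the four rings are equal.

The two bases come from the definition of $\cM$ and from Theorem \ref{thm:basis}. By \eqref{eq:filtered}, the column of $\cM$ indexed by $v$ is isomorphic to $R_{\lambda_v}$. This gives the first formula for the rank, and Theorem \ref{thm:basis} gives the second.
\end{proof}

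The inversion graph of $w\in S_m$ has vertices $1,\dots,m$ and an edge $\{i,j\}$ whenever $i<j$ and $w(i)>w(j)$. A forest in it is a set of edges containing no cycle.

\begin{cor}\label{cor:typeA}
For $W=S_m$, the rank of $\cA$ is the number of pairs consisting of a permutation and a forest in its inversion graph. We obtain a basis by taking, for each $w$, one word $\pi_{w,A}$ for each value of $\Sigma A$.
\end{cor}

\begin{proof}
The roots in $N(w)$ are the columns of an oriented incidence matrix of the inversion graph of $w^{-1}$. This matrix is totally unimodular, so every point of $Z_w\cap Q$ has the form $\Sigma A$. Theorems \ref{thm:basis} and \ref{thm:main} now give the basis. The number of lattice points in the zonotope of a graph is the number of its forests \cite{Sta}.
\end{proof}

\begin{eg}
The descent sets $\emptyset,1,2,3,12,13,23,123$ of $S_4$ occur $1,3,5,3,3,5,3,1$ times. The corresponding sets $\Pi(\omega_D)$ have $1,4,6,4,16,13,16,38$ elements. The rank is therefore
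\[
1+12+30+12+48+65+48+38=254,
\]
as recorded in \cite{L}. The same formula gives $5494$ for $S_5$, $40$ in type $B_2$ and $132$ in type $G_2$.
\end{eg}

\section{Applications}\label{sec:apps}

\subsection{Representation theory}

Let $k$ be a field and $\cA_k=k\otimes\cA$. Each $\Lambda_\eta$ is a direct summand of $\Lambda$, so $\cA_k$ acts faithfully on $k[P]$ by Theorem \ref{thm:main}. It is thus the $k$-algebra of operators generated by the $s_i$ and the $\pi_i$.

Let $\cC$ be the following finite category. Its objects are the subsets of $I$. A morphism from $D'$ to $D$ is a pair
\[
(\mu,\gamma)\in P^+\times Q^+\qquad\text{with}\qquad\mu+\gamma=\omega_{D'}-\omega_D ,
\]
and morphisms are composed by adding the pairs.

\begin{thm}\label{thm:reps}
The ring $\cA$ is Morita equivalent to the category algebra $\Z\cC$. Over any field $k$ the following hold.
\begin{enumerate}
\item The simple $\cA_k$-modules $L_D$ are indexed by the subsets $D\subseteq I$. The dimension of $L_D$ is the number of $w\in W$ with $D(w)=D$.
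\item The projective cover of $L_D$ is $k\otimes R_{\omega_D}$.
\item The multiplicity of $L_D$ in $k\otimes R_\eta$ is $n(\eta-\omega_D)$. In particular, the Cartan matrix has entries $n(\omega_{D'}-\omega_D)$.
\item The algebra $\cA_k$ has finite global dimension.
\end{enumerate}
\end{thm}

\begin{proof}
We work in $\cM$. If $D(u)=D(v)$, then $E_{uv}$ and $E_{vu}$ lie in $\cM$. Choose one element $u_D$ with each descent set $D$, and let $E=\sum_DE_{u_Du_D}$. Then $\cM E\cM=\cM$, so $\cM$ is Morita equivalent to $E\cM E$. The latter has the basis $b_\mu E_{u_Du_{D'}}$ with $\mu\le\omega_{D'}-\omega_D$. Since $b_\mu b_{\mu'}=b_{\mu+\mu'}$, it is $\Z\cC$.

By \eqref{eq:height}, the entries with $D(u)\ne D(v)$ span a nilpotent ideal of $\cA_k$. The quotient is a product of full matrix algebras over $k$, one for each descent class. This proves (1).

It also shows that $\cA_kE_{vv}$ is the projective cover of $L_{D(v)}$. By \eqref{eq:filtered}, the map $T\mapsto T(X_v)$ identifies this module with $k\otimes R_{\lambda_v}$, which proves (2). The multiplicity of $L_{D(u)}$ in $k\otimes R_\eta$ is the dimension of $E_{uu}(k\otimes R_\eta)=k\otimes\Lambda_{\eta-\lambda_u}X_u$, which proves (3).

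Finally, by (3) and \eqref{eq:height}, the radical of the projective cover of $L_{D'}$ has only composition factors $L_D$ with $\hgt\omega_D<\hgt\omega_{D'}$. So (4) follows by induction on the height.
\end{proof}

\begin{eg}
For $S_3$, the category $\cC$ is the commutative square formed by the subsets of $\{1,2\}$, with one further arrow $(0,\alpha_1+\alpha_2)$ from $\{1,2\}$ to $\emptyset$.
\end{eg}

\begin{remark}
The theorem locates the Hecke group algebra. The module $R_\rho/\sum_iR_{\rho-\alpha_i}$ has the basis $[w]=(-1)^{\ell(w)}e^{w\rho}$. The operator $-s_i$ sends $[w]$ to $[s_iw]$, and $\bar\pi_i$ sends $[w]$ to the shorter of $[w]$ and $[s_iw]$. So $\cA$ acts through the Hecke group algebra.

By \eqref{eq:filtered}, the same module has the basis $b_{\rho-\lambda_u}X_u$. The element $b_\mu E_{uv}$ acts by zero if $\mu<\lambda_v-\lambda_u$. It acts by a matrix unit if $\mu=\lambda_v-\lambda_u$, which is possible exactly when $D(u)\subseteq D(v)$. Thus passing to the Hecke group algebra kills the morphisms of $\cC$ with $\gamma\ne0$. This recovers the theorem of \cite{HT} that it is Morita equivalent to the incidence algebra of the Boolean lattice.
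\end{remark}

\subsection{Lapointe's question}

In type $A$, the monomials $X_w$ and $Y_w$ are, after reindexing, the charge and cocharge monomials of \cite{L}. Our graph $u\to v$ is the charge-cocharge graph used there. Lapointe observes that no explicit dual of the Steinberg basis seems to be available in general, and asks whether this graph is acyclic in the other types. It is.

\begin{cor}
For every Weyl group, the graph with an edge $u\to v$ whenever $u\ne v$ and $u(\rho-\lambda_u)+v\lambda_v$ is regular has no directed cycle. Formula \eqref{eq:dual} gives the basis dual to the Steinberg basis for the pairing $\partial(fg)$. The operators $f\mapsto X_u\,\partial(X_u^*f)$ form a complete set of primitive orthogonal idempotents in $\cA$.
\end{cor}

\begin{proof}
The weight in the statement is regular exactly when $M_{uv}\ne0$. So the first two claims are Propositions \ref{prop:triangular} and \ref{prop:filtered}. The operators are the $E_{uu}$. They lie in $\cA$ by Theorem \ref{thm:main}, and they are primitive because $E_{uu}\cA E_{uu}\cong\Lambda_0=\Z$.
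\end{proof}

\end{document}
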